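\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}

\def\eps{\varepsilon}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\N{{\mathbf N}}
\def\Sch{{\mathcal S}}
\def\O{{\mathcal O}}
\def\Lc{{\mathcal L}}
\def\Uc{{\mathcal U}}
\def\Wc{{\mathcal W}}
\def\Rc{{\mathcal R}}
\def\e{{\rm e}}
\def\d{\partial}
\def\<{\langle}
\def\>{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\DIV}{div}
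\numberwithin{equation}{section}

\begin{document}

\title[Adiabatic coherent states up to the Ehrenfest time]{Adiabatic Propagation of Nonlinear Coherent States up to the Ehrenfest Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study wave packets for semi-classical nonlinear Schr\"odinger systems with a matrix-valued potential, at the critical size for which the envelope obeys a nonlinear equation. For the cubic equation in dimension one, Carles and Fermanian-Kammerer justified the adiabatic approximation for times of order $\log\log(1/\eps)$. We prove that the $L^2$ error is at most $C\e^{Ct}(\sqrt\eps+\|r_0^\eps\|_{L^2})$, for all times and every initial error $r_0^\eps$. The approximation thus holds up to the Ehrenfest time. At an unstable equilibrium, in the defocusing case, we find the exact time at which it breaks down. We also reach the Ehrenfest time in the energy space, in any dimension, for nonlinearities which are $L^2$-subcritical and at most cubic. This last result allows smooth eigenvalue crossings.
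\end{abstract}
\maketitle

\section{Introduction}

This paper is about the limit $\eps\to0$ in the system
\begin{equation}\label{eq:NLS}
i\eps\d_t\psi^\eps+\frac{\eps^2}{2}\Delta\psi^\eps=V(x)\psi^\eps+\Lambda\eps^{1+d\sigma/2}|\psi^\eps|^{2\sigma}\psi^\eps,\qquad (t,x)\in\R_+\times\R^d .
\end{equation}
The unknown takes its values in $\C^N$, the matrix $V(x)$ is Hermitian, and $\Lambda\in\R$ has either sign. Throughout, $0<\eps\le1$ and
\begin{equation}\label{eq:sigma}
0<\sigma\le 1,\qquad d\sigma<2 .
\end{equation}
The main example is the cubic equation $d=\sigma=1$. For $d\ge2$, \eqref{eq:sigma} is the full $L^2$-subcritical range. The initial datum is a polarized wave packet, up to an error:
\begin{equation}\label{eq:data}
\psi^\eps(0,x)=\eps^{-d/4}a\Big(\frac{x-x_0}{\sqrt\eps}\Big)\e^{i\xi_0\cdot(x-x_0)/\eps}\chi_0+r_0^\eps(x),\qquad \chi_0\in\C^N,\quad|\chi_0|=1 .
\end{equation}
For such data, the power of $\eps$ in front of the nonlinearity is critical \cite{CF1}. When $d=\sigma=1$, Carles and Fermanian-Kammerer \cite{CF2} proved that $\psi^\eps$ remains a polarized wave packet for times of order $\log\log(1/\eps)$. We replace this order with $\log(1/\eps)$, which is optimal, and we remove both the rate required of $r_0^\eps$ and the global gap condition. Negative times reduce to positive ones by complex conjugation.

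\begin{definition}
A smooth function is \emph{at most quadratic} if each of its derivatives of order two or more is bounded. For $0<\hbar\le1$ and $s\in\R$, the space $\Sigma^s_\hbar$ has the norm
$\|f\|_{\Sigma_\hbar^s}=\|(1+|x|^2-\hbar^2\Delta)^{s/2}f\|_{L^2}$, and $\Sigma^s=\Sigma^s_1$.
\end{definition}

For $k\in\N$, the $\Sigma^k_\hbar$ norm is equivalent to $\sum_{|\alpha|+|\beta|\le k}\|x^\alpha(\hbar\d)^\beta f\|_{L^2}$, uniformly in $\hbar$. Our spectral hypotheses involve a single mode, near a single trajectory.

\begin{assumption}\label{ass}
$(1)$ $V=D+W$, where $D$ is real, diagonal and at most quadratic, and $W$ is Hermitian, smooth, and bounded together with all its derivatives.

\noindent$(2)$ We are given a real, at most quadratic function $\lambda$, with trajectory
\begin{equation}\label{eq:traj}
\dot x(t)=\xi(t),\quad\dot\xi(t)=-\nabla\lambda(x(t)),\quad x(0)=x_0,\quad\xi(0)=\xi_0 .
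\end{equation}
For some $K\ge1$, with $\rho(t)=K^{-1}\e^{-Kt}$, there is a smooth family of orthogonal projectors $\Pi(x)$ on the union of the balls $B_t=\{|x-x(t)|<2\rho(t)\}$, $t\ge0$, such that
\[
V\Pi=\lambda\Pi,\qquad\Pi(x_0)\chi_0=\chi_0,\qquad|\nabla\Pi|+|\nabla^2\Pi|\le K\e^{Kt}\ \text{ on }B_t .
\]
$(3)$ Set $A=V-\lambda\,{\rm Id}$, $P(t)=\Pi(x(t))$ and
\[
\gap(t)=\inf\{|A(x(t))z|\ ;\ z\in\ker P(t),\ |z|=1\}.
\]
For some $0<\nu\le1$,
\begin{equation}\label{eq:cross}
\int_0^T\frac{\delta\,|\dot P(t)|}{\delta+\gap(t)}\,dt\le K\e^{KT}\delta^\nu,\qquad T\ge0,\quad0<\delta\le1 .
\end{equation}
\end{assumption}

Since $\nabla\lambda$ is Lipschitz, $|x(t)|+|\xi(t)|\le C\e^{Ct}$. We say that the mode is \emph{isolated} if $\gap(t)\ge\rho(t)$ for all $t\ge 0$. In that case \eqref{eq:cross} holds with $\nu=1$, after increasing $K$. The next lemma is standard; see Appendix~\ref{sec:app}.

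\begin{lemma}\label{lem:exist}
For $\psi^\eps(0)\in L^2$, equation \eqref{eq:NLS} has a unique global solution in the Strichartz class. It depends continuously on the datum, and its $L^2$ norm is conserved. If $\psi^\eps(0)\in\Sigma^1$, then $\psi^\eps\in{\mathcal C}(\R_+;\Sigma^1)$ and the energy
\[
E=\frac12\|\eps\nabla\psi^\eps\|_{L^2}^2+\<V\psi^\eps,\psi^\eps\>+\frac{\Lambda\eps^{1+d\sigma/2}}{\sigma+1}\|\psi^\eps\|_{L^{2\sigma+2}}^{2\sigma+2}
\]
is conserved. If $\psi^\eps(0)$ is bounded in $\Sigma^1_\eps$, then $\|\psi^\eps(t)\|_{\Sigma^1_\eps}\le C\e^{Ct}$, uniformly in $\eps$. For $d=\sigma=1$, the flow preserves the Schwartz class.
\end{lemma}

\begin{example}\label{ex:CF}
In \cite{CF2}, $d=1$, point (1) holds, and all the eigenvalues of $V$ are at most quadratic, with $|\lambda_j(x)-\lambda_k(x)|\ge c_0\<x\>^{-n_0}$ for $j\ne k$. The derivatives of the eigenprojectors then grow polynomially \cite[Appendix~C]{CF2}. So every mode satisfies Assumption~\ref{ass} and is isolated, along every trajectory.
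\end{example}

\begin{example}
Suppose that (1) holds and that the trajectory stays in a compact set, near which $\lambda$ is an eigenvalue of constant multiplicity. After cutting $\lambda$ off away from this set, we get an isolated mode. The other eigenvalues may cross one another anywhere, and may cross $\lambda$ away from the compact set, conically for instance.
\end{example}

\begin{example}
Let $d=1$, and let $V$ be real analytic and satisfy (1). By Rellich's theorem \cite{Kato}, its eigenvalues and eigenprojectors can be chosen analytic. Along a bounded trajectory, Assumption~\ref{ass} then holds with no gap condition. Indeed, $\gap(t)\ge c\,{\rm dist}(x(t),Z)^m$ for a finite set $Z$ and some $m\ge2$, while $|\dot P|\le C|\dot x|$. As $x(\cdot)$ has $\O(1+T)$ intervals of monotonicity in $[0,T]$, a change of variable gives \eqref{eq:cross} with $\nu=1/m$.
\end{example}

\subsection{The ansatz}

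The approximate solution is that of \cite{CF1,CF2}. Let $u$ solve
\begin{equation}\label{eq:u}
i\d_tu+\frac12\Delta u=\lambda^0(t,y)u+\Lambda|u|^{2\sigma}u,\qquad u(0)=a,
\end{equation}
where $\lambda^0(t,y)=\frac12\nabla^2\lambda(x(t))y\cdot y$. With $S(t)=\int_0^t\big(\frac12|\xi(\tau)|^2-\lambda(x(\tau))\big)d\tau$, set
\begin{equation}\label{eq:phi}
\varphi^\eps(t,x)=\eps^{-d/4}u\Big(t,\frac{x-x(t)}{\sqrt\eps}\Big)\e^{i(S(t)+\xi(t)\cdot(x-x(t)))/\eps}.
\end{equation}
In the following statement, the existence of $u$ and the bounds in $\Sigma^k$ for $d=\sigma=1$ are taken from \cite{Ca11}. The two other bounds are recalled in Appendix~\ref{sec:app}.

\begin{proposition}\label{prop:u}
For $a\in\Sigma^1$, \eqref{eq:u} has a unique solution $u\in{\mathcal C}(\R_+;\Sigma^1)$. It satisfies $\|u(t)\|_{L^2}=\|a\|_{L^2}$ and $\|u(t)\|_{\Sigma^1}\le C\e^{Ct}$. If $d=\sigma=1$ and $a\in\Sch(\R)$, then
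\begin{equation}\label{eq:ubounds}
\|u(t)\|_{\Sigma^k}\le C_k\e^{C_kt}\quad(k\in\N),\qquad\int_0^T\|u(t)\|_{L^\infty}^2dt\le C(1+T).
\end{equation}
\end{proposition}

The polarization is given by parallel transport along the trajectory:
\[
\dot\chi(t)=[\dot P(t),P(t)]\chi(t),\qquad\chi(0)=\chi_0 .
\]
Classically \cite{Kato}, $|\chi|=1$, $P\chi=\chi$ and $\dot\chi=\dot P\chi\in\ker P$. The error to be estimated is
\[
w^\eps(t,x)=\psi^\eps(t,x)-\varphi^\eps(t,x)\chi(t).
\]
In \cite{CF2}, following \cite{Hag94}, the polarization is an eigenvector $\chi^1(t,x)$ depending on $x$. It satisfies $\chi^1(t,x(t))=\chi(t)$ and $|\d_x\chi^1|\le C\e^{Ct}\<x\>^{1+n_0}$. By \eqref{eq:ubounds}, $\varphi^\eps(\chi^1-\chi)$ is $\O(\sqrt\eps\,\e^{Ct})$ in $\Sigma^1_\eps$, so Theorems~\ref{theo:energy} and~\ref{theo:L2} below hold for that choice too.

\begin{notation}
We write $(\cdot,\cdot)$ and $\<\cdot,\cdot\>$ for the inner products of $\C^N$ and $L^2$, both linear in the first argument, and $L^p_IL^r$ for $L^p(I;L^r)$. The notation $X\lesssim Y$ means $X\le CY$. On a time interval $[0,T]$, the notation $X\preceq Y$ means $X\le C\e^{CT}Y$. In both cases, $C$ does not depend on $\eps$, $T$ or $r_0^\eps$. We fix an even function $\theta\in{\mathcal C}_0^\infty(\{|x|<2\};[0,1])$ equal to one for $|x|\le1$, and we set $\theta_R=\theta(\cdot/R)$.
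\end{notation}

\subsection{The results}

We begin with the topology used in \cite{CF2}.

\begin{theorem}\label{theo:energy}
Suppose \eqref{eq:sigma} and Assumption~\ref{ass}, and let $a\in\Sigma^1$. There exist $C,\gamma>0$ such that, whenever $\|r_0^\eps\|_{\Sigma^1_\eps}\le1$, we have for all $t\ge0$
\begin{align}
\|w^\eps(t)\|_{L^2}&\le C\e^{Ct}\big(\eps+\|r_0^\eps\|_{L^2}\big)^\gamma,\label{eq:th1a}\\
\|w^\eps(t)\|_{\Sigma^1_\eps}&\le C\e^{Ct}\big(\eps+\|r_0^\eps\|_{\Sigma^1_\eps}\big)^\gamma.\label{eq:th1b}
\end{align}
In particular, if $\|r_0^\eps\|_{\Sigma^1_\eps}=\O(\eps^\kappa)$ for some $\kappa>0$, there is $c>0$ such that
\[
\lim_{\eps\to0}\ \sup_{0\le t\le c\log(1/\eps)}\|w^\eps(t)\|_{\Sigma^1_\eps}=0 .
\]
\end{theorem}

The main theorem of \cite{CF2} is this convergence for $d=\sigma=1$ in the setting of Example~\ref{ex:CF}, with $a\in\Sch(\R)$, $\kappa>1/4$, and $\log\log(1/\eps)$ in place of $\log(1/\eps)$. For that equation we recover the error estimate of the linear theory, with no condition at all on the initial error.

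\begin{theorem}\label{theo:L2}
Let $d=\sigma=1$ and $a\in\Sch(\R)$. Suppose that Assumption~\ref{ass} holds and that the mode is isolated. There exists $C$ such that, for all $r_0^\eps\in L^2(\R)$ and all $t\ge0$,
\[
\|w^\eps(t)\|_{L^2}\le C\e^{Ct}\big(\sqrt\eps+\|r_0^\eps\|_{L^2}\big).
\]
\end{theorem}

The logarithmic time scale cannot be improved.

\begin{theorem}\label{theo:sharp}
Let $d=\sigma=1$, $\Lambda\ge0$, $a\in\Sch(\R)\setminus\{0\}$ and $r_0^\eps=0$. Suppose that Assumption~\ref{ass} holds, that $V$ is bounded from below, and that for some $\mu>0$,
\[
\xi_0=0,\qquad\lambda'(x_0)=0,\qquad\lambda''(x_0)=-\mu^2,\qquad\lambda'''(x_0)\ne0 .
\]
Then $\|w^\eps(t)\|_{L^2}\le C\sqrt\eps\,\e^{3\mu t}$ for all $t\ge0$. Moreover, for any times $T^\eps\ge0$,
\[
\lim_{\eps\to0}\ \sup_{0\le t\le T^\eps}\|w^\eps(t)\|_{L^2}=0\quad\Longleftrightarrow\quad\lim_{\eps\to0}\Big(T^\eps-\frac1{6\mu}\log\frac1\eps\Big)=-\infty .
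\]
\end{theorem}

This applies within the class of \cite{CF2}: take $x_0=0$ and $V=(\lambda+1){\rm Id}-\Pi$, where $\lambda(x)=\cos x+\sin^3x$ and $\Pi(x)$ projects onto $(\cos x,\sin x)$. The constant $1/(6\mu)$ is the one found by Combescure and Robert \cite{CR} for the linear scalar equation.

To our knowledge, the Ehrenfest time had been reached for \eqref{eq:NLS} with $\Lambda\neq0$ only when $d=\sigma=1$ and Strichartz estimates without loss are available for the whole equation. This covers scalar potentials \cite{CF1} and weak couplings $V=D+\eps W$ (a remark in \cite{CF2}). It also covers the $2\times2$ potentials of Hari \cite{Hari}, which are long range, have a uniform gap, and are diagonal outside a compact set. We use no such estimate for the system. Apart from the case $d=\sigma=1$, Theorem~\ref{theo:energy} seems to be new even for $N=1$. For linear wave packets at smooth crossings, see \cite{Hag94,FLR}.

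\begin{remark}
If $d\sigma\ge2$ and $\Lambda<0$, the envelope may blow up in finite time. So for $d\ge2$, the range \eqref{eq:sigma} is the largest one in which Theorem~\ref{theo:energy} can hold for both signs of $\Lambda$. We do not treat $d=1$ with $1<\sigma<2$, nor defocusing equations with $d\sigma\ge2$. In particular, for the cubic equation in dimensions two and three we do not improve on the time $\log\log(1/\eps)$, obtained in \cite{Hari} under a growth condition on $u$.
\end{remark}

\subsection{Strategy of the proof}

Define $v=v^\eps(t,y)$ from $\psi^\eps$ by the formula \eqref{eq:phi} which relates $u$ to $\varphi^\eps$. This change of unknown preserves the $L^2$ norm. Set
\begin{gather*}
\lambda^\eps(t,y)=\eps^{-1}\big(\lambda(x(t)+\sqrt\eps y)-\lambda(x(t))-\sqrt\eps\,\nabla\lambda(x(t))\cdot y\big),\\
L^\eps=i\d_t+\frac12\Delta-\lambda^\eps,\qquad\Lc^\eps=L^\eps-\frac1\eps A(x(t)+\sqrt\eps y).
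\end{gather*}
The scalar operator $L^\eps$ also makes sense for $\eps=0$, and $|\lambda^\eps-\lambda^0|\lesssim\sqrt\eps|y|^3$. The change of unknown turns $i\d_t+\frac\eps2\Delta-\eps^{-1}V$ into $\Lc^\eps$, so \eqref{eq:NLS} becomes
\begin{equation}\label{eq:v}
\Lc^\eps v=Qv,\qquad Q=\Lambda|v|^{2\sigma}.
\end{equation}

We regard $Q$ as a given potential. It is real and scalar, and it is bounded in $L^{1/\sigma}$ by conservation of mass. The component of $v$ along a corrected eigenvector (Section~\ref{sec:vector}) solves a scalar equation with potential $Q$. The source term of that equation is small only in $\Sigma^{-s}$, $s>0$. This turns out to be enough, because the flow of $L^\eps-Q$ propagates some $\Sigma^s$ regularity, however rough $Q$ is (Section~\ref{sec:linear}). The rate of growth depends only on the mass, which is why no double exponential appears. Theorem~\ref{theo:energy} follows in Section~\ref{sec:energy}.

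In Theorem~\ref{theo:L2} we have no control on $\d_yv$, and we need a full derivative on the scalar side. A bilinear estimate shows that the high frequencies of the density are harmless. Once they are removed from the potential, the scalar flow propagates that derivative at an acceptable cost (Section~\ref{sec:L2}). Theorem~\ref{theo:sharp} is proved in Section~\ref{sec:sharp}.

\section{The corrected eigenvector}\label{sec:vector}

Given a smooth vector-valued function $\chi^\eps(t,y)$, set
\[
m^\eps=i\d_t\chi^\eps+\frac12\Delta\chi^\eps-\frac1\eps A(x(t)+\sqrt\eps y)\chi^\eps .
\]
Since $A$ is Hermitian, for any scalar function $g$ and any vector-valued function $\omega$,
\begin{align}
\Lc^\eps(g\chi^\eps)&=(L^\eps g)\chi^\eps+\nabla g\cdot\nabla\chi^\eps+g\,m^\eps,\label{eq:lift}\\
L^\eps(\omega,\chi^\eps)&=(\Lc^\eps\omega,\chi^\eps)-(\omega,m^\eps)+\DIV(\omega,\nabla\chi^\eps).\label{eq:proj}
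\end{align}
To make $m^\eps$ small we use a regularized resolvent, as in the adiabatic theorem without gap condition \cite{AE,Teufel}.

\begin{proposition}\label{prop:chi}
Let $\sqrt\eps\le\delta\le1$. There is a smooth function $\chi^\eps$, supported in $\{\sqrt\eps|y|\le2\}$, such that on $[0,T]\times\R^d$,
\begin{gather}
|\chi^\eps-\chi(t)|\preceq\min(1,\sqrt\eps\<y\>),\qquad|\nabla\chi^\eps|+|\nabla^2\chi^\eps|\preceq\sqrt\eps,\label{eq:chi}\\
|m^\eps|\preceq m_0(t)+\delta^{-1}\min(1,\sqrt\eps\<y\>),\qquad\text{with }\int_0^Tm_0(t)\,dt\preceq\delta^\nu.\label{eq:m}
\end{gather}
If the mode is isolated, we can achieve this with $\delta=1$, $m_0=0$ and $|\chi^\eps|\le1+C\e^{CT}\eps$.
\end{proposition}

\begin{proof}
Write $A_t=A(x(t))$ and $b(t)=i(A_t+i\delta)^{-1}\dot\chi(t)$. Then
\[
i\dot\chi-A_tb=i\delta b,\qquad|b|\preceq\delta^{-1},\qquad|\dot b|\preceq\delta^{-2}.
\]
The matrix $A_t$ commutes with $P(t)$, and $\dot\chi=\dot P\chi\in\ker P$. Hence $m_0:=\delta|b|$ is at most $\sqrt2$ times the integrand in \eqref{eq:cross}. We define $\chi^\eps(t,y)=(Y_0+\eps Y_1)(t,\sqrt\eps y)$, where
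\[
Y_0(t,z)=\theta\Big(\frac z{\rho(t)}\Big)\Pi(x(t)+z)\chi(t),\qquad Y_1(t,z)=\theta\Big(\frac z{\rho(t)}\Big)b(t).
\]
The derivatives of $Y_0$ of order at most two are $\preceq1$, we have $Y_0(t,0)=\chi(t)$, and $\eps/\delta\le\sqrt\eps$. This gives \eqref{eq:chi}. Next, with $z=\sqrt\eps y$,
\[
m^\eps=\big[i\d_tY_0-A(x(t)+z)Y_1\big]+\eps\big[i\d_tY_1+\tfrac12\Delta_z(Y_0+\eps Y_1)\big].
\]
The first bracket equals $i\delta b$ at $z=0$. Its size and its $z$-gradient are $\preceq\delta^{-1}$. The second term is $\preceq\eps\delta^{-2}\le\sqrt\eps\,\delta^{-1}$. This proves \eqref{eq:m}.

For an isolated mode, take instead $b=i(A_t+P(t))^{-1}\dot\chi$. Then $b\in\ker P$, so $A_tb=i\dot\chi$, and $|b|+|\dot b|\preceq1$. The rest is unchanged.
\end{proof}

\section{Analysis of the linear flows}\label{sec:linear}

\subsection{Local smoothing}

We consider the propagator $U(t,t_0)$ of the equation
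\[
i\hbar\d_tf=-\frac{\hbar^2}2\Delta f+{\mathcal V}f
\]
in two cases. In the first, $\hbar=1$ and ${\mathcal V}=\lambda^\eps$ with $0\le\eps\le1$, and we write $U^\eps(t,t_0)$. In the second, $\hbar=\eps$ and ${\mathcal V}=V$, and we write $\Uc^\eps(t-t_0)$. In both cases $|\nabla{\mathcal V}|\lesssim\<x\>$, and the higher derivatives of $\mathcal V$ are bounded uniformly. Commuting the equation with $x^\alpha(\hbar\d)^\beta$, and then arguing by duality, we get
\begin{equation}\label{eq:Sigmak}
\|U(t,t_0)g\|_{\Sigma^k_\hbar}\le C_k\|g\|_{\Sigma^k_\hbar},\qquad k\in{\mathbf Z},\quad|t-t_0|\le1 .
\end{equation}
For $M\in\{1,2,4,\dots\}$, let $\pi_M$ be the spectral projector of $(1+|x|^2-\hbar^2\Delta)^{1/2}$ on $[M,2M)$. We need an elementary form of the local smoothing effect (see \cite{CS,Doi}).

\begin{lemma}\label{lem:smooth}
Let $I\ni t_0$ be an interval with $|I|\le1$. Let $g=\pi_Mg$ with $\|g\|_{L^2}\le1$, and $f=U(\cdot,t_0)g$. For $R\ge1$ and every integer $k\ge1$,
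\[
\int_I\int_{|x|\le R}|\hbar\nabla f|^2\lesssim RM,\qquad\int_I\int_{|x|\le R}|f|^2\le C_k\Big(\frac RM\Big)^{\frac k{k+1}}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Sigmak}, we may assume $R\le M$. With $\Phi=(R^2+|x|^2)^{1/2}$, the Morawetz identity reads
\[
\frac d{dt}\IM\<\nabla\Phi\cdot\hbar\nabla f,f\>=\sum_{j,l}\<\d_{jl}^2\Phi\,\hbar\d_jf,\hbar\d_lf\>-\frac{\hbar^2}4\<\Delta^2\Phi\,f,f\>-\<\nabla\Phi\cdot\nabla{\mathcal V}\,f,f\>.
\]
The function $\Phi$ is convex, $\nabla^2\Phi\ge cR^{-1}$ for $|x|\le2R$, and $|\nabla\Phi|+|\Delta^2\Phi|\lesssim1$. Since $\|f(t)\|_{\Sigma^1_\hbar}\lesssim M$, integration over $I$ gives the first estimate, on the ball of radius $2R$. It follows that $\|\theta_Rf\|_{L^2_I\Sigma^1_\hbar}\lesssim(RM)^{1/2}$.

Multiplication by $\theta_R$ is uniformly bounded on $\Sigma^k_\hbar$, hence on $\Sigma_\hbar^{-k}$. So \eqref{eq:Sigmak} gives $\|\theta_Rf(t)\|_{\Sigma_\hbar^{-k}}\le C_kM^{-k}$. By interpolation,
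\[
\|\theta_Rf\|_{L^2_IL^2}\le C_k(RM)^{\frac k{2k+2}}M^{-\frac k{k+1}},
\]
which is the second estimate.
\end{proof}

\subsection{Weighted Strichartz estimates}

From now on we fix exponents
\[
\frac1r=\frac{1-\sigma}2,\qquad q=\frac4{d\sigma},\qquad2<p<q,\qquad s=\frac14\Big(\frac1p-\frac1q\Big).
\]
By \eqref{eq:sigma}, $(q,r)$ is a non-endpoint admissible pair. It equals $(4,\infty)$ when $d=\sigma=1$. The exponent $r$ is chosen so that
\begin{equation}\label{eq:holder}
\|Qg\|_{L^{r'}}\le\|Q\|_{L^{1/\sigma}}\|g\|_{L^r},
\end{equation}
and we note that $H^1\subset L^r$. Fujiwara \cite{Fujiwara} proved that, for a real scalar potential which is at most quadratic uniformly in time, the propagator has $L^1\to L^\infty$ norm at most $C|t-t_0|^{-d/2}$ for small $|t-t_0|$. The constants depend only on bounds for the derivatives of order two or more. Therefore, uniformly in $0\le\eps\le1$ and in $I\ni t_0$ with $|I|\le1$,
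\begin{equation}\label{eq:strich}
\|g\|_{L^\infty_IL^2}+\|g\|_{L^q_IL^r}\lesssim\|g(t_0)\|_{L^2}+\|L^\eps g\|_{L^1_IL^2+L^{q'}_IL^{r'}} .
\end{equation}
The point of the next lemma is that it allows a negative index. Its proof sums short-time Strichartz estimates by means of local smoothing, an idea used in \cite{ST}.

\begin{lemma}\label{lem:weight}
For $I\ni t_0$ with $|I|\le1$, and $|\varsigma|\le s$,
\[
\|\<y\>^\varsigma U^\eps(\cdot,t_0)g\|_{L^p_IL^r}\lesssim\|g\|_{\Sigma^\varsigma}.
\]
\end{lemma}

\begin{proof}
We may assume $|I|=1$. Let ${\mathcal A}_1=\{|y|\le1\}$, and ${\mathcal A}_R=\{R/2<|y|\le R\}$ for dyadic $R\ge2$. We claim that, for $f$ as in Lemma~\ref{lem:smooth},
\begin{equation}\label{eq:block}
\|f\|_{L^p_IL^r({\mathcal A}_R)}\lesssim\min(R/M,M/R)^{2s}.
\end{equation}
Since $L^\eps(yf)=\nabla f$, \eqref{eq:Sigmak} and \eqref{eq:strich} give $\|\<y\>f\|_{L^q_IL^r}\lesssim M$. This settles the case $R\ge M$.

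If $R<M$, cut $I$ into intervals $J$ of length $\ell=R/M$. On each of them, apply \eqref{eq:strich} to $\theta_Rf$, starting from a time at which $\|\theta_Rf\|_{L^2}$ is smallest:
\[
\|\theta_Rf\|_{L^q_JL^r}^2\lesssim\ell^{-1}\|\theta_Rf\|^2_{L^2_JL^2}+\ell\,\|[\Delta,\theta_R]f\|_{L^2_JL^2}^2 .
\]
By Lemma~\ref{lem:smooth}, the sum over $J$ of the right-hand sides is at most $C_k\ell^{-1/(k+1)}$. Since $p\ge2$, H\"older's inequality in time yields
\[
\|\theta_Rf\|^2_{L^p_IL^r}\le\ell^{\frac2p-\frac2q}\sum_J\|\theta_Rf\|_{L^q_JL^r}^2\le C_k\,\ell^{\,8s-\frac1{k+1}}.
\]
Choosing $k$ large proves \eqref{eq:block}. For a general $g$, we use $p,r\ge2$ to write
\[
\|\<y\>^\varsigma U^\eps(\cdot,t_0)g\|^2_{L^p_IL^r}\lesssim\sum_R\Big(\sum_M\Big(\frac RM\Big)^\varsigma\min\Big(\frac RM,\frac MR\Big)^{2s}M^\varsigma\|\pi_Mg\|_{L^2}\Big)^2,
\]
and Schur's test concludes the proof.
\end{proof}

\subsection{Rough scalar potentials}

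\begin{proposition}\label{prop:rough}
Let $I\ni t_0$ be a compact interval, $0\le\eps\le1$ and $\varsigma\in\{0,s\}$. Let $Q$ be any complex-valued function with $\|Q\|_{L^\infty_IL^{1/\sigma}}\le M_0$. Given $g(t_0)$, the equation $(L^\eps-Q)g=F_1+F_2$ has a unique solution in ${\mathcal C}(I;L^2)\cap L^q_IL^r$, and
\[
\|g\|_{L^\infty_I\Sigma^\varsigma}+\|g\|_{L^q_IL^r}\le C\e^{C|I|}\big(\|g(t_0)\|_{\Sigma^\varsigma}+\|F_1\|_{L^1_I\Sigma^\varsigma}+\|\<y\>^\varsigma F_2\|_{L^{p'}_IL^{r'}}\big),
\]
provided that the right-hand side is finite. The constant $C$ depends on $Q$ only through $M_0$, and does not depend on $I$ or $\eps$.
\end{proposition}

\begin{proof}
Let first $|I|\le1$. The dual of Lemma~\ref{lem:weight} with index $-\varsigma$ is
\[
\Big\|\int_IU^\eps(t_0,\tau)F(\tau)\,d\tau\Big\|_{\Sigma^\varsigma}\lesssim\|\<y\>^\varsigma F\|_{L^{p'}_IL^{r'}}.
\]
We combine it with Lemma~\ref{lem:weight} for the index $\varsigma$, and with the boundedness of $U^\eps$ on $\Sigma^\varsigma$, which follows from \eqref{eq:Sigmak} by interpolation. As $p'<p$, the Christ--Kiselev lemma \cite{CK} allows us to pass to retarded integrals. So $L^\eps g=F_1+F$ implies
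\[
\|g\|_{L^\infty_I\Sigma^\varsigma}+\|\<y\>^\varsigma g\|_{L^p_IL^r}\lesssim\|g(t_0)\|_{\Sigma^\varsigma}+\|F_1\|_{L^1_I\Sigma^\varsigma}+\|\<y\>^\varsigma F\|_{L^{p'}_IL^{r'}}.
\]
By \eqref{eq:strich}, the right-hand side also bounds $\|g\|_{L^q_IL^r}$. We take $F=F_2+Qg$. By \eqref{eq:holder},
\[
\|\<y\>^\varsigma Qg\|_{L^{p'}_IL^{r'}}\le M_0|I|^{1-2/p}\|\<y\>^\varsigma g\|_{L^p_IL^r}.
\]
Duhamel's formula is thus a contraction when $|I|$ is smaller than a constant depending on $M_0$. Iteration gives the result.
\end{proof}

If $Q$ is real and $(L^\eps-Q)g_j=G_j\in L^1_IL^2+L^{q'}_IL^{r'}$, with $g_j\in{\mathcal C}(I;L^2)\cap L^q_IL^r$, then
\begin{equation}\label{eq:dual}
i\frac d{dt}\<g_1,g_2\>=\<G_1,g_2\>-\<g_1,G_2\>.
\end{equation}
For $Q=0$ this follows from \eqref{eq:strich} by density. In general we treat $Qg_j$ as source terms, and their contributions cancel.

\section{Consistency in the energy space}\label{sec:energy}

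In this section we prove Theorem~\ref{theo:energy}, on an interval $[0,T]$. By Lemma~\ref{lem:exist},
\begin{equation}\label{eq:apriori}
\|v\|_{L^2}\lesssim1,\qquad\sqrt\eps\|\nabla v\|_{L^2}=\|(\eps\nabla-i\xi(t))\psi^\eps\|_{L^2}\preceq1 .
\end{equation}
In particular $Q=\Lambda|v|^{2\sigma}$ satisfies $\|Q(t)\|_{L^{1/\sigma}}\lesssim1$. Let $\tilde u$ solve the linear scalar problem
\[
(L^\eps-Q)\tilde u=0,\qquad\tilde u(0)=a .
\]
Proposition~\ref{prop:rough} and \eqref{eq:dual} give
\begin{equation}\label{eq:utilde}
\|\tilde u(t)\|_{L^2}=\|a\|_{L^2},\qquad\|\tilde u\|_{L^\infty\Sigma^s}+\|\tilde u\|_{L^qL^r}\preceq1 .
\end{equation}

\subsection{Separation of modes}

Take $\chi^\eps$ from Proposition~\ref{prop:chi} with $\delta=\eps^{s/4}$, and set $f=(v,\chi^\eps)$. Then $f\in{\mathcal C}([0,T];\Sigma^1)$. By \eqref{eq:v} and \eqref{eq:proj},
\begin{equation}\label{eq:f}
(L^\eps-Q)f=G:=-(v,m^\eps)+\DIV F,\qquad F=(v,\nabla\chi^\eps).
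\end{equation}
From \eqref{eq:chi} and \eqref{eq:apriori}, $\|F\|_{L^2}\preceq\sqrt\eps$ and $\|F\|_{H^1}\preceq1$. Hence $G\in L^\infty L^2$ and $\|\DIV F\|_{H^{-s}}\preceq\eps^{s/2}$. Since $\min(1,\sqrt\eps\<y\>)\le\eps^{s/2}\<y\>^s$, \eqref{eq:m} gives
\[
\|\<y\>^{-s}(v,m^\eps)\|_{L^1L^2}\preceq\delta^\nu+\delta^{-1}\eps^{s/2}\lesssim\eps^{\nu s/4}.
\]
So $\|G\|_{L^1\Sigma^{-s}}\preceq\eps^{\nu s/4}$. By \eqref{eq:dual} and \eqref{eq:utilde},
\[
\big|\<f(t),\tilde u(t)\>-\<f(0),a\>\big|\preceq\eps^{\nu s/4}.
\]
Moreover $\<f,\tilde u\>=\<v,\tilde u\chi^\eps\>$, and $\|\tilde u(\chi^\eps-\chi)\|_{L^2}\preceq\eps^{s/2}$ by \eqref{eq:chi} and \eqref{eq:utilde}. Thus $\<v,\tilde u\chi\>$ is constant up to an error $\preceq\eps^{\nu s/4}$. The norms of $v$ and $\tilde u\chi$ in $L^2$ are constant, so by expanding the square we obtain
\begin{equation}\label{eq:step1}
\|v(t)-\tilde u(t)\chi(t)\|_{L^2}\preceq\eta:=\|r_0^\eps\|_{L^2}+\eps^{\nu s/8}.
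\end{equation}

\subsection{The envelope}

Let $R=\eps^{-1/8}$ and $u_R=\theta_Ru$. Then
\[
L^\eps u_R=\Lambda|u|^{2\sigma}u_R+F_1,\qquad F_1=\tfrac12[\Delta,\theta_R]u+(\lambda^0-\lambda^\eps)u_R .
\]
By Proposition~\ref{prop:u},
\begin{equation}\label{eq:uR}
\|u-u_R\|_{L^2}+\|F_1\|_{L^2}\preceq R^{-1}+\sqrt\eps R^3\lesssim\eta,\qquad\|u_R\|_{L^r}\preceq1 .
\end{equation}
We can write $\Lambda(|\tilde u|^{2\sigma}\tilde u-|u_R|^{2\sigma}u_R)=\tilde Q\,(\tilde u-u_R)$, where $\tilde Q$ is complex-valued and $|\tilde Q|\lesssim|\tilde u|^{2\sigma}+|u|^{2\sigma}$. In particular $\|\tilde Q(t)\|_{L^{1/\sigma}}\lesssim1$. We get
\begin{gather*}
(L^\eps-\tilde Q)(\tilde u-u_R)=-F_1+F_2,\\
F_2=\Lambda\big(|v|^{2\sigma}-|\tilde u|^{2\sigma}\big)\tilde u-\Lambda\big(|u|^{2\sigma}-|u_R|^{2\sigma}\big)u_R .
\end{gather*}
As $\sigma\le1$, \eqref{eq:step1} implies
\[
\big\||v|^{2\sigma}-|\tilde u|^{2\sigma}\big\|_{L^{1/\sigma}}\le\big\||v|^2-|\tilde u\chi|^2\big\|_{L^1}^\sigma\preceq\eta^\sigma,
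\]
and the same bound holds for $|u|^{2\sigma}-|u_R|^{2\sigma}$. By \eqref{eq:holder}, \eqref{eq:utilde} and \eqref{eq:uR}, we have $\|F_2\|_{L^{p'}L^{r'}}\preceq\eta^\sigma$. Proposition~\ref{prop:rough} with $\varsigma=0$ now gives $\|\tilde u-u_R\|_{L^\infty L^2}\preceq\eta^\sigma$. Together with \eqref{eq:step1} and \eqref{eq:uR}, this proves \eqref{eq:th1a}.

\subsection{Position and momentum}

We deduce \eqref{eq:th1b} from the conservation of energy, in the spirit of \cite{BJ}. Let ${\mathsf x}=x-x(t)$ and ${\mathsf p}=-i\eps\nabla-\xi(t)$, and set $X=\|{\mathsf x}\psi^\eps\|_{L^2}$, $Y=\|{\mathsf p}\psi^\eps\|_{L^2}$. The classical energy $E_{\rm cl}=\frac12|\xi(t)|^2+\lambda(x(t))$ is constant. By the Gagliardo--Nirenberg inequality, the nonlinear part of $E$ is $\preceq\eps^{1-d\sigma/2}$ in absolute value. Since $\nabla^2V$ is bounded, Taylor's formula gives
\[
\Big|E-E_{\rm cl}\|\psi^\eps\|_{L^2}^2-\frac12Y^2-\<{\mathsf B}\psi^\eps,\psi^\eps\>\Big|\le CX^2+C\e^{CT}\eps^{1-d\sigma/2},
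\]
where ${\mathsf B}=\xi(t)\cdot{\mathsf p}+\nabla V(x(t))\cdot{\mathsf x}+A(x(t))$. This operator is symmetric, $\|{\mathsf B}\psi^\eps\|_{L^2}\preceq1$, and $\|{\mathsf B}(\varphi^\eps\chi)\|_{L^2}\preceq\sqrt\eps$ because $A(x(t))\chi(t)=0$. Therefore
\[
|\<{\mathsf B}\psi^\eps,\psi^\eps\>|\le|\<{\mathsf B}\psi^\eps,w^\eps\>|+|\<\psi^\eps,{\mathsf B}(\varphi^\eps\chi)\>|\preceq\|w^\eps\|_{L^2}+\sqrt\eps .
\]
Set $\eta_1=\|w^\eps\|_{L^\infty L^2}+\|r_0^\eps\|_{\Sigma_\eps^1}+\sqrt\eps+\eps^{1-d\sigma/2}$. Then $X(0)+Y(0)\lesssim\eta_1\lesssim1$. Comparing the times $0$ and $t$, we find
\[
Y(t)^2\le CX(t)^2+C\e^{CT}\eta_1 .
\]
The continuity equation gives $\frac d{dt}X^2=2\RE\<{\mathsf x}\psi^\eps,{\mathsf p}\psi^\eps\>\le X^2+Y^2$. By Gronwall's lemma, $X^2+Y^2\preceq\eta_1$. Finally $\|w^\eps\|_{\Sigma^1_\eps}\preceq\|w^\eps\|_{L^2}+X+Y+\sqrt\eps$. So \eqref{eq:th1b} follows from \eqref{eq:th1a}, with a smaller $\gamma$. This completes the proof of Theorem~\ref{theo:energy}.

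\section{Consistency in $L^2$}\label{sec:L2}

We turn to Theorem~\ref{theo:L2}, so $d=\sigma=1$. We now set $\eta=\sqrt\eps+\|r_0^\eps\|_{L^2}$. Since $\|w^\eps\|_{L^2}\le2\|a\|_{L^2}+\eta$, it is enough to work on intervals $[0,T]$ such that
\begin{equation}\label{eq:small}
C_0\e^{C_0T}\eta<1,
\end{equation}
where $C_0$ is as large as we please. In particular $\eps$ is small and $\|v\|_{L^2}\lesssim1$. By continuous dependence, we may assume $\psi^\eps(0)\in\Sch(\R)$, which justifies the computations below.

\subsection{A bilinear estimate for the system}

Estimate \eqref{eq:strich}, applied with each entry of $D$ in place of $\lambda$ and written in the variable $x$, shows the following. If $i\d_t\psi+\frac\eps2\d_x^2\psi-\eps^{-1}D\psi=F_1+F_2$ on an interval $J\ni t_0$ with $|J|\le1$, then
\[
\eps^{1/4}\|\psi\|_{L^4_JL^\infty}\lesssim\|\psi(t_0)\|_{L^2}+\|F_1\|_{L^1_JL^2}+\eps^{-1/4}\|F_2\|_{L^{4/3}_JL^1}.
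\]
Take $|J|\le\eps$, $F_1=\eps^{-1}W\psi$, and either $F_2=0$ or $F_2=\Lambda\sqrt\eps|\psi|^2\psi$. In the second case the last term is $\lesssim|J|^{1/2}\eps^{1/4}\|\psi\|_{L^4_JL^\infty}$, and can be absorbed. Thus $\|\Uc^\eps(\cdot)g\|_{L^4_JL^\infty}\lesssim\eps^{-1/4}\|g\|_{L^2}$ and $\|v\|_{L^4_JL^\infty}\lesssim1$. The latter gives $\int_J\|v\|_{L^\infty}^2\lesssim\sqrt\eps$. Adding up $\O(\eps^{-1/2})$ such intervals, we obtain, for $|J|\le\sqrt\eps$,
\begin{equation}\label{eq:crude}
\|\Uc^\eps(\cdot)g\|_{L^4_JL^\infty}\lesssim\eps^{-3/8}\|g\|_{L^2},\qquad\int_J\|v(t)\|_{L^\infty}^2dt\lesssim1 .
\end{equation}

The next lemma is a velocity averaging estimate \cite{GLPS} for the trace of the Wigner matrix. See \cite{GM} for averaging lemmas for the scalar Wigner equation, and \cite{OT} for the bilinear estimate satisfied by free waves. No spectral information on $V$ is used.

\begin{lemma}\label{lem:bil}
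Let $0<\alpha<1$, $R\ge1$ and $J=[0,\sqrt\eps]$. Let $\Theta$ be the Fourier multiplier with symbol $\theta(\eps^{1+\alpha}\xi)$. For $g_1,g_2\in L^2(\R;\C^N)$ and $\psi_j=\Uc^\eps(\cdot)g_j$,
\[
\big\|(1-\Theta)\big[\theta_R\,(\psi_1,\psi_2)\big]\big\|_{L^{4/3}_JL^2}\le C_\alpha R^{1/2}\eps^{1/8}\|g_1\|_{L^2}\|g_2\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\|g_j\|_{L^2}\le1$. Suppose first that $g_j=\pi_{M_j}g_j$ (with $\hbar=\eps$), and that $M=\max(M_1,M_2)\le\eps^{-4}$. Write $x_\pm=x\pm z/2$ and
\[
\Gamma_0(t,x,z)=\big(\psi_1(t,x_+),\psi_2(t,x_-)\big),\qquad\Gamma=\theta_R(x)\Gamma_0 .
\]
Since $V$ is Hermitian, $\d_t\Gamma-i\eps\d_x\d_z\Gamma=S_1+S_2$, where
\[
S_1=-i\eps\,\theta_R'\,\d_z\Gamma_0,\qquad S_2=-\frac i\eps\,\theta_R\,\big((V(x_+)-V(x_-))\psi_1(x_+),\psi_2(x_-)\big).
\]
After a Fourier transform in $x$, this becomes a transport equation in $z$, and
\[
\d_t|\hat\Gamma|^2+\eps\xi\,\d_z|\hat\Gamma|^2=2\RE\big((\hat S_1+\hat S_2)\overline{\hat\Gamma}\big).
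\]
Let $\ell=\eps^{(1-\alpha)/2}$, and denote by $\|\cdot\|$ the norm of $L^2(J\times\R\times[0,\ell])$. We multiply the identity by $(1-z/\ell)/(\eps\xi)$, and integrate over $t\in J$, $0\le z\le\ell$ and $|\xi|\ge\eps^{-1-\alpha}$. Since $\|\Gamma(t)\|_{L^2(\R^2)}\le1$, we obtain
\begin{equation}\label{eq:trace}
\|(1-\Theta)\Gamma_{|z=0}\|_{L^2_JL^2}^2\lesssim\ell^{-1}\|\Gamma\|^2+\eps^\alpha\big(1+\|S_1\|\,\|\Gamma\|+\|S_2\|\,\|\Gamma\|\big).
\end{equation}
In this region $|x_\pm|\le3R$ on the support of $\theta_R$, and so $|V(x_+)-V(x_-)|\lesssim R\ell$. Using conservation of mass for the first two bounds, and Lemma~\ref{lem:smooth} for the last two, we have
\[
\|\Gamma\|\le\eps^{1/4},\quad\|S_2\|\lesssim R\ell\eps^{-3/4},\quad\|S_1\|\lesssim\Big(\frac MR\Big)^{1/2},\quad\|\Gamma\|\le C_k\Big(\frac RM\Big)^{\frac k{2k+2}}.
\]
Hence $\ell^{-1}\|\Gamma\|^2\le\eps^{\alpha/2}$ and $\|S_2\|\,\|\Gamma\|\lesssim R\eps^{-\alpha/2}$. For $k\ge4/\alpha$, we also get $\|S_1\|\,\|\Gamma\|\lesssim M^{1/(2k+2)}\le\eps^{-\alpha/2}$. The right-hand side of \eqref{eq:trace} is therefore $\lesssim R\eps^{\alpha/2}$. By H\"older's inequality in time, the norm in the statement is $\lesssim R^{1/2}\eps^{1/8+\alpha/4}$. There are $\O(1+\log^2\eps)$ pairs $(M_1,M_2)$ of this kind, so their sum is acceptable.

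It remains to treat the case where one of the data, say $g_1$, involves only scales $M>\eps^{-4}$. Lemma~\ref{lem:smooth} with $k=1$ gives
\[
\|\theta_R\psi_1\|_{L^2_JL^2}\lesssim\sum_{M>\eps^{-4}}(R/M)^{1/4}\lesssim R^{1/4}\eps .
\]
With \eqref{eq:crude}, we infer $\|\theta_R\,(\psi_1,\psi_2)\|_{L^{4/3}_JL^2}\lesssim R^{1/4}\eps^{5/8}$.
\end{proof}

\subsection{The equation for the error}

Let $\chi^\eps$ be given by Proposition~\ref{prop:chi} for an isolated mode. By \eqref{eq:small}, we may assume $|\chi^\eps|\le2$. Set
\[
\phi=u\chi^\eps,\qquad\omega=v-\phi,\qquad g=(\omega,\chi^\eps),\qquad\Wc=\Wc(T)=\eta+\sup_{0\le t\le T}\|\omega(t)\|_{L^2}.
\]
Then $\Wc\lesssim1$ and $\Wc(0)\lesssim\eta$. Since $\|u(\chi^\eps-\chi)\|_{L^2}\preceq\sqrt\eps$, our task is to prove $\Wc\preceq\eta$. By \eqref{eq:lift},
\begin{gather}
\Lc^\eps\omega=\Lambda|v|^2\omega+\Lambda(|v|^2-|\phi|^2)\phi-\Rc,\label{eq:omega}\\
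\Rc=(\lambda^0-\lambda^\eps)\phi+\d_yu\,\d_y\chi^\eps+u\,m^\eps+\Lambda(1-|\chi^\eps|^2)|u|^2\phi .\label{eq:R}
\end{gather}
Propositions~\ref{prop:u} and~\ref{prop:chi} give $\|\Rc\|_{L^2}\preceq\sqrt\eps$. As $(\omega,\phi)=\bar ug$,
\begin{equation}\label{eq:L2id}
\frac12\frac d{dt}\|\omega\|_{L^2}^2=-\Lambda\int_\R\big(2\RE(\bar ug)+|\omega|^2\big)\IM(\bar ug)\,dy-\IM\<\Rc,\omega\>.
\end{equation}
The difficulty lies in the term which is cubic in the error, since $L^2$ norms alone do not control it at a fixed time.

\begin{proposition}\label{prop:cubic}
For $0\le t_1\le T$, we have $\big|\int_0^{t_1}\int_\R|\omega|^2\,\bar ug\,dy\,dt\big|\preceq\Wc^3$.
\end{proposition}

\begin{proof}
\emph{Step 1: splitting the density.} Let $R=2+\sup_{[0,T]}|x(t)|$, so that $R\preceq1$, and let
\[
n=\theta_R(x(t)+\sqrt\eps y)\,|\omega|^2 .
\]
On the support of $\chi^\eps$, hence on that of $g$, we have $n=|\omega|^2$. Define
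\[
\alpha=\frac1{2-s}-\frac12\in(0,1),\qquad\kappa=\eps^{-1/2-\alpha},\qquad\text{so that}\quad\sqrt\eps\,\kappa^{1-s/2}=1 .
\]
Write $n=n_\flat+n_\sharp$, with $n_\flat=\theta(-i\d_y/\kappa)n$. The function $n_\flat$ is real, and
\begin{equation}\label{eq:low}
\|\d_y^jn_\flat(t)\|_{L^1}\lesssim\kappa^j\Wc^2,\qquad j=0,1,2 .
\end{equation}
We claim that
\begin{equation}\label{eq:high}
\|n_\sharp\|_{L^{4/3}([0,T];L^2)}\preceq\Wc^2 .
\end{equation}
Let $\Omega(t,x)$ be the function associated with $\omega$ through \eqref{eq:phi}. On $J=[t_0,t_0+\sqrt\eps]\cap[0,T]$,
\[
\Omega(t)=\Uc^\eps(t-t_0)\Omega(t_0)-i\int_{t_0}^t\Uc^\eps(t-\tau)\Xi(\tau)\,d\tau,\qquad\|\Xi\|_{L^2}=\|\Lc^\eps\omega\|_{L^2}.
\]
By \eqref{eq:omega}, $\|\Xi\|_{L^2}\lesssim(\|v\|_{L^\infty}^2+\|u\|_{L^\infty}^2)\Wc+\|\Rc\|_{L^2}$. So $\|\Xi\|_{L^1_JL^2}\preceq\Wc$ by \eqref{eq:crude}. We insert the formula for $\Omega$ in both factors of $|\Omega|^2$, and use Lemma~\ref{lem:bil} with Minkowski's inequality:
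\[
\|n_\sharp\|_{L^{4/3}_JL^2_y}=\eps^{1/4}\big\|(1-\Theta)\big[\theta_R|\Omega|^2\big]\big\|_{L^{4/3}_JL^2_x}\preceq\eps^{3/8}\Wc^2 .
\]
Summing the $4/3$-th powers over at most $1+T/\sqrt\eps$ intervals gives \eqref{eq:high}. In particular,
\[
\|n_\sharp\bar ug\|_{L^1L^1}\le\|n_\sharp\|_{L^{4/3}L^2}\|u\|_{L^4L^\infty}\|g\|_{L^\infty L^2}\preceq\Wc^3 .
\]
It remains to estimate $\int_0^{t_1}\<g,n_\flat u\>dt$.

\emph{Step 2: the equation for $g$.} By \eqref{eq:proj} and \eqref{eq:omega},
\[
(L^\eps-\Lambda n_\flat)g=G_1+G_2+\d_yF,
\]
where $G_1=-(\Rc,\chi^\eps)-(\omega,m^\eps)$, $F=(\omega,\d_y\chi^\eps)$ and
\[
G_2=\Lambda n_\sharp g+\Lambda(|v|^2-|\omega|^2)g+\Lambda(|v|^2-|\phi|^2)(\phi,\chi^\eps).
\]
The function $|v|^2-|\omega|^2=|\phi|^2+2\RE(\omega,\phi)$ is $\preceq1$ in $L^2$, and $|v|^2-|\phi|^2$ is $\lesssim\Wc$ in $L^1$. With \eqref{eq:high} and Proposition~\ref{prop:chi}, this gives
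\begin{equation}\label{eq:sources}
\|G_1\|_{L^1L^2}+\|G_2\|_{L^{4/3}L^1}\preceq\Wc,\qquad\|F\|_{L^1L^2}\preceq\sqrt\eps\,\Wc .
\end{equation}

\emph{Step 3: the dual problem.} On $[0,t_1]$, let $h$ solve
\[
(L^\eps-\Lambda n_\flat)h=n_\flat u,\qquad h(t_1)=0 .
\]
Since $\|n_\flat\|_{L^1}\lesssim1$, Proposition~\ref{prop:rough}, \eqref{eq:ubounds} and \eqref{eq:low} yield
\begin{equation}\label{eq:h}
\|h\|_{L^\infty\Sigma^s}+\|h\|_{L^4L^\infty}\preceq\Wc^2 .
\end{equation}
For $k\le2$, let $Z_k$ be the sum of the norms in $L^\infty L^2\cap L^4L^\infty$ of the functions $Bh$, where $B=y^j\d_y^l$ and $j+l\le k$. They solve
\[
(L^\eps-\Lambda n_\flat)Bh=[L^\eps,B]h+B(n_\flat u)+\Lambda[B,n_\flat]h .
\]
We have $\|[L^\eps,B]h\|_{L^2}\lesssim\|h\|_{\Sigma^k}$. By \eqref{eq:low}, the two other terms are $\preceq\kappa^k\Wc^2+\sum_{j=1}^k\kappa^jZ_{k-j}$ in $L^{4/3}L^1$. We apply \eqref{eq:strich} on intervals of a fixed small length, on which $[L^\eps,B]h$ and $n_\flat Bh$ are absorbed, and we iterate. This gives
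\[
Z_k\preceq\kappa^k\Wc^2+\sum_{j=1}^k\kappa^jZ_{k-j},\qquad\text{hence}\qquad\|h\|_{L^\infty\Sigma^2}\preceq\kappa^2\Wc^2 .
\]
Interpolation with \eqref{eq:h} now gains a power of $\kappa$:
\begin{equation}\label{eq:h1}
\|h\|_{L^\infty\Sigma^1}\preceq\kappa^{\frac{2-2s}{2-s}}\Wc^2\le\kappa^{1-s/2}\Wc^2=\eps^{-1/2}\Wc^2 .
\end{equation}
Finally, by \eqref{eq:dual},
\[
\int_0^{t_1}\<g,n_\flat u\>dt=i\<g(0),h(0)\>+\int_0^{t_1}\big(\<G_1+G_2,h\>-\<F,\d_yh\>\big)dt .
\]
Each term on the right is $\preceq\Wc^3$, by \eqref{eq:sources}, \eqref{eq:h} and \eqref{eq:h1}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{theo:L2}}

By \eqref{eq:L2id} and Proposition~\ref{prop:cubic}, for $t\le T$,
\[
\|\omega(t)\|_{L^2}^2\le C\int_0^t\|u\|_{L^\infty}^2\|\omega\|_{L^2}^2\,d\tau+C\e^{CT}\big(\eta\Wc+\Wc^3\big).
\]
The integral of $\|u\|_{L^\infty}^2$ grows only linearly, by \eqref{eq:ubounds}. So Gronwall's lemma gives
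\[
\Wc(T)\le C_1\e^{C_1T}\big(\eta+\Wc(T)^2\big),\qquad\Wc(0)\le C_1\eta,
\]
where $C_1$ does not change when $C_0$ is increased. The same inequality holds with $\Wc(T')$ in place of $\Wc(T)$, for $T'\le T$. For $C_0$ large, \eqref{eq:small} implies $4C_1^2\e^{2C_1T}\eta<1$. The continuous function $T'\mapsto\Wc(T')$ then cannot reach the value $2C_1\e^{C_1T}\eta$ on $[0,T]$. Hence $\Wc\preceq\eta$, and Theorem~\ref{theo:L2} is proved.

\section{Optimality}\label{sec:sharp}

We now prove Theorem~\ref{theo:sharp}. The trajectory is constant, so $\chi(t)=\chi_0$. We take $\chi^\eps(y)=\theta(\sqrt\eps y/\rho(0))\,\Pi(x_0+\sqrt\eps y)\chi_0$. Uniformly in time,
\[
|\chi^\eps|\le1,\qquad|\chi^\eps-\chi_0|\lesssim\sqrt\eps|y|,\qquad|\d_y\chi^\eps|\lesssim\sqrt\eps,\qquad m^\eps=\tfrac12\d_y^2\chi^\eps=\O(\eps).
\]

\subsection{Dispersion of the envelope}

Equation \eqref{eq:u} now has a repulsive harmonic potential, a case studied in \cite{Ca03}. With $c=c(t)=\e^{\mu t}$, set
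\[
u(t,y)=c^{-1/2}\e^{i\mu y^2/2}\,{\mathsf u}(t,z),\qquad z=y/c .
\]
This transformation turns $L^0$ into $i\d_t+\frac1{2c^2}\d_z^2$, and
\[
i\d_t{\mathsf u}+\frac1{2c^2}\d_z^2{\mathsf u}=\frac\Lambda c|{\mathsf u}|^2{\mathsf u}.
\]
The quantity $c^{-1}\|\d_z{\mathsf u}\|_{L^2}^2+\Lambda\|{\mathsf u}\|_{L^4}^4$ has derivative $-\mu c^{-1}\|\d_z{\mathsf u}\|_{L^2}^2\le0$. Since $\Lambda\ge0$, we get $\|{\mathsf u}\|_{L^\infty}^2\lesssim\|\d_z{\mathsf u}\|_{L^2}\lesssim c^{1/2}$. The usual energy estimates give
\[
\frac d{dt}\big(\|{\mathsf u}\|_{H^k}+\|z^k{\mathsf u}\|_{L^2}\big)\le C_k\big(c^{-2}+c^{-1}\|{\mathsf u}\|_{L^\infty}^2\big)\big(\|{\mathsf u}\|_{H^k}+\|z^k{\mathsf u}\|_{L^2}\big),
\]
with a coefficient which is integrable on $\R_+$. So ${\mathsf u}(t)$ is bounded in $\Sch(\R)$, and
\begin{equation}\label{eq:disp}
\|u\|_{L^\infty}\lesssim c^{-1/2},\qquad\|\d_yu\|_{L^2}\lesssim c,\qquad\|y^ju\|_{L^2}\le C_jc^j .
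\end{equation}

\subsection{The upper bound}

As $V$ is bounded from below and $\Lambda\ge0$, conservation of energy gives $\sqrt\eps\|\d_yv\|_{L^2}\lesssim1$ for all time. Hence $f=(v,\chi^\eps)$ solves \eqref{eq:f} with $\|G(t)\|_{L^2}\lesssim1$. By Proposition~\ref{prop:rough},
\begin{equation}\label{eq:fstr}
\sup_{t\ge0}\|f\|_{L^4([t,t+1];L^\infty)}\lesssim1 .
\end{equation}
Define $\omega$, $g$ and $\Rc$ as in Section~\ref{sec:L2}. By \eqref{eq:R} and \eqref{eq:disp}, $\|\Rc\|_{L^2}\lesssim\sqrt\eps\,c^3$. Since $g=f-u|\chi^\eps|^2$, we have $\IM(\bar ug)=\IM(\bar uf)$, and \eqref{eq:L2id} implies
\[
\frac d{dt}\|\omega\|_{L^2}\lesssim\|u\|_{L^\infty}\big(\|u\|_{L^\infty}+\|f\|_{L^\infty}\big)\|\omega\|_{L^2}+\sqrt\eps\,c^3 .
\]
The coefficient of $\|\omega\|_{L^2}$ is bounded in $L^1(\R_+)$, by \eqref{eq:disp} and \eqref{eq:fstr}. Since $\|u(\chi^\eps-\chi_0)\|_{L^2}\lesssim\sqrt\eps\,c$, we conclude that $\|w^\eps(t)\|_{L^2}\lesssim\sqrt\eps\,\e^{3\mu t}$. This also proves the implication from right to left.

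\subsection{Breakdown of the approximation}

Suppose that the other implication fails. After extracting a sequence and decreasing $T^\eps$, we may assume that $\sqrt\eps\,\e^{3\mu T^\eps}$ is a positive constant, while $w^\eps\to0$ in $L^\infty([0,T^\eps];L^2)$. On $I=[T^\eps-1,T^\eps]$, the function $c$ is comparable to $\eps^{-1/6}$, so $f-u\to0$ in $L^\infty_IL^2$.

We test against $h=(y/c)^3u$, which corresponds to $z^3{\mathsf u}$. We have
\[
\|h\|_{L^2}\lesssim1,\quad\|h\|_{L^\infty}\lesssim c^{-1/2},\quad\|\d_yh\|_{L^2}\lesssim c,\quad\|L^0u\|_{L^2}+\|L^0h\|_{L^2}\lesssim c^{-1}.
\]
By \eqref{eq:dual} and \eqref{eq:f},
\[
i\frac d{dt}\<f-u,h\>=\<(\lambda^\eps-\lambda^0)f,h\>+\<Qf+G-L^0u,h\>-\<f-u,L^0h\>.
\]
The last two terms tend to zero in $L^1(I)$. Indeed, $|\<Qf,h\>|\lesssim c^{-1/2}\|f\|_{L^\infty}$, to which \eqref{eq:fstr} applies, and $|\<G,h\>|\lesssim\sqrt\eps\,c$ after an integration by parts. Next, in $L^2$,
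\[
(\lambda^\eps-\lambda^0)h=\tfrac16\lambda'''(x_0)\sqrt\eps\,y^3h+\O(\eps c^4).
\]
This is bounded in $L^2$ for $t\in I$, and $\eps c^4\to0$. So, uniformly on $I$,
\[
\<(\lambda^\eps-\lambda^0)f,h\>=\tfrac16\lambda'''(x_0)\sqrt\eps\,c^3\|z^3{\mathsf u}\|_{L^2}^2+o(1).
\]
Integrating over $I$, we infer $\int_I\|z^3{\mathsf u}\|_{L^2}^2dt\to0$. But $\|{\mathsf u}\|_{L^2}=\|a\|_{L^2}>0$ and $\|{\mathsf u}\|_{L^\infty}\lesssim1$, so $\|z^3{\mathsf u}\|_{L^2}$ is bounded away from zero. This contradiction completes the proof of Theorem~\ref{theo:sharp}.

\appendix
\section{Global existence and growth of the norms}\label{sec:app}

For fixed $\eps$, the propagator associated with $D$ satisfies local in time Strichartz estimates, and $W\psi^\eps$ can be treated as a source term in $L^1L^2$. By \eqref{eq:holder}, a fixed point argument in ${\mathcal C}(I;L^2)\cap L^q_IL^r$ solves \eqref{eq:NLS} on intervals whose length depends only on $\eps$ and on the mass. Conservation of mass and energy, and persistence of regularity, are then obtained as in the scalar case; see \cite{Caz,Ca11} and \cite[Appendix~A]{CF2}.

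Suppose that $\psi^\eps(0)$ is bounded in $\Sigma^1_\eps$. Conservation of energy and the Gagliardo--Nirenberg inequality give
\[
\|\eps\nabla\psi^\eps\|_{L^2}^2\lesssim1+\|x\psi^\eps\|_{L^2}^2+\eps^{1-d\sigma/2}\|\eps\nabla\psi^\eps\|_{L^2}^{d\sigma}.
\]
Since $d\sigma<2$, we get $\|\eps\nabla\psi^\eps\|_{L^2}\lesssim1+\|x\psi^\eps\|_{L^2}$. Together with the inequality $\frac d{dt}\|x\psi^\eps\|_{L^2}\le\|\eps\nabla\psi^\eps\|_{L^2}$, this yields the exponential bound of Lemma~\ref{lem:exist}.

For the envelope, the function
\[
{\mathcal E}=\frac12\|\nabla u\|_{L^2}^2+\frac12\|yu\|_{L^2}^2+\frac\Lambda{\sigma+1}\|u\|_{L^{2\sigma+2}}^{2\sigma+2}
\]
satisfies $\dot{\mathcal E}=\int(y-\nabla\lambda^0)\cdot\IM(\bar u\nabla u)\lesssim\|u\|_{\Sigma^1}^2$. As above, $\|u\|_{\Sigma^1}^2\lesssim C+{\mathcal E}$, hence $\|u(t)\|_{\Sigma^1}\le C\e^{Ct}$. Finally, for $d=\sigma=1$, Proposition~\ref{prop:rough} with $\eps=0$, $\varsigma=0$ and $Q=\Lambda|u|^2$ bounds $\|u\|_{L^4([t,t+1];L^\infty)}$ uniformly in $t$. This gives the second estimate in \eqref{eq:ubounds}.

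\end{document}
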